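\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

\DeclareMathOperator{\grad}{grad}
\newcommand{\cyc}{\mathfrak{S}}

\begin{document}

\title{Pseudo-bihermitian structures and holomorphic Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give an elementary proof of the theorem of Hitchin and
of Davidov, Grantcharov, Mushkarov and Yotov that two complex
structures, compatible with a pseudo-Riemannian metric and having
opposite torsion $3$-forms, determine a holomorphic Poisson structure.
The proof uses no connection and no generalized geometry. It needs only
the formula for the differential of a $2$-form and the vanishing of the
Nijenhuis tensor. As an application we shorten the proof of the theorem
relating the null-plane distribution in dimension four to Engel
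structures.
\end{abstract}

\section{Introduction}

Pairs of complex structures $J_+,J_-$ which are compatible with one
metric $g$ and whose K\"ahler forms satisfy
\begin{equation}\label{opp}
d^+F^+=-d^-F^-
\end{equation}
were found in the study of supersymmetric sigma models \cite{GHR}. When
the $3$-form in (\ref{opp}) is closed, they describe the generalized
K\"ahler structures of M.~Gualtieri \cite{G1}. A basic fact about such
a pair is that the commutator $[J_+,J_-]$ yields a holomorphic Poisson
structure. For positive definite metrics this was shown in \cite{AGG}
in dimension four, and by N.~Hitchin \cite[Proposition 5]{Hit} for
generalized K\"ahler manifolds of any dimension. J.~Davidov,
G.~Grantcharov, O.~Mushkarov and M.~Yotov \cite[Theorem 3]{DGMY} proved
it in every signature and without assuming that $d^+F^+$ is closed.
Their theorem, which is the source of their list of compact surfaces
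that may carry such pairs, is the subject of this note.

Several proofs are known. In \cite{Hit} the holomorphicity is obtained
from the two Hermitian connections with skew-symmetric torsion. The
Jacobi identity is then deduced from a separate theorem, namely that
the real bivector corresponding to $J_++J_-$ is Poisson \cite{LZ}. In
\cite{DGMY} the covariant derivatives of $[J_+,J_-]$ are computed for
the Chern and the Levi-Civita connections, and the resulting terms are
cancelled using the type of $d^+F^+$ with respect to both complex
structures. Gualtieri obtains the Poisson structure by holomorphic
reduction of a Courant algebroid \cite{G1} or as a difference of two
Dirac structures \cite{G2}. Both constructions rest on the equivalence
between bihermitian and generalized K\"ahler structures and on the
calculus of Dirac structures.

The proof given here needs none of these tools. We observe that
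(\ref{opp}) and the integrability of $J_-$ give at once the formula
$$
\grad\, g(J_-U,V)=[U,J_-V]+[J_-U,V]
$$
for the gradients $U,V$ of any two $J_+$-holomorphic functions. Applied
to a third such function, it becomes a relation $a=b+c$ which also
holds with $a,b,c$ permuted cyclically. Hence $a=b=c=0$, and this is
the holomorphicity. The Jacobi identity takes one more line.

Two ingredients are taken from earlier work. The functions $g(J_-U,V)$
are those considered in \cite{Hit}. The fact that (\ref{opp}) means
that the inverses of $F^+$ and $F^-$ have opposite Schouten squares is
due to S.~Lyakhovich and M.~Zabzine \cite{LZ}. We do not need their
further result that these two bivectors Schouten-commute. Let us also
mention that, for structures defined by a taming symplectic form, the
holomorphicity was related to the Nijenhuis tensor of $J_-$ in
\cite{EFG} by a computation with the Chern connection.

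In Section 2 we fix the notation and prove the one identity we need.
The theorem is proved in Section 3. Section 4 contains an application
to dimension four, a short proof of the result on Engel structures in
\cite[Theorem 12]{DGMY}.

\section{Pseudo-Hermitian structures}

Let $(M,g)$ be a pseudo-Riemannian manifold. Functions are allowed to
be complex-valued and locally defined, and all tensors are extended by
complex linearity. The vector field dual to a $1$-form $\xi$ is denoted
by $\xi^\sharp$, and $\grad f=(df)^\sharp$. For functions $f,h,k$ we
always write
$$
U=\grad f,\qquad V=\grad h,\qquad W=\grad k,
$$
and $\cyc$ stands for the sum over the cyclic permutations of $f,h,k$.

A complex structure $J$ is {\bf compatible} with $g$ if
$g(JX,JY)=g(X,Y)$. Its K\"ahler form is $F(X,Y)=g(JX,Y)$. For
$d^c=i(\overline\partial-\partial)$ we have
$$
d^cF(X,Y,Z)=-dF(JX,JY,JZ),
$$
since inserting $J$ in all three arguments multiplies $\partial F$ by
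$i$ and $\overline\partial F$ by $-i$. (The normalization of $d^c$ does
not affect (\ref{opp}).) The {\bf bracket} of $(g,J)$ is the
skew-symmetric operation
$$
\{f,h\}=g(JU,V)=(JU)h.
$$

The next lemma is the classical computation of the Jacobi identity for
a non-degenerate $2$-form; for Hermitian structures see \cite{LZ}.

\begin{lm}\label{jac}
For any smooth functions $f,h,k$,
$$
\big([JU,JV]-J\grad\{f,h\}\big)k=\cyc\{f,\{h,k\}\}=d^cF(U,V,W).
$$
\end{lm}
{\it Proof:} By the definition of the bracket,
$$
[JU,JV]k=\{f,\{h,k\}\}+\{h,\{k,f\}\},\qquad
-(J\grad\{f,h\})k=\{k,\{f,h\}\}.
$$
This gives the first equality. Since $F(X,JW)=Xk$ for every $X$, we
also get
\begin{align*}
dF(JU,JV,JW)&=\cyc\big((JU)F(JV,JW)-F([JU,JV],JW)\big)\\
&=\cyc\{f,\{h,k\}\}-2\,\cyc\{f,\{h,k\}\},
\end{align*}
which is the second one. {\it q.e.d.}

\section{Holomorphic Poisson structures}

In this section we prove \cite[Theorem 3]{DGMY}. Recall that a bivector
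field $\Pi$ of type $(2,0)$ on a complex manifold is a {\bf holomorphic
Poisson structure} if the operation $(f,h)\mapsto\Pi(df,dh)$ takes
local holomorphic functions to holomorphic functions and satisfies the
Jacobi identity on them. In holomorphic coordinates these conditions
read $\overline\partial\Pi=0$ and $[\Pi,\Pi]=0$.

For two complex structures $J_\pm$ compatible with $g$, we denote their
K\"ahler forms, $d^c$-operators and brackets by $F^\pm$, $d^\pm$ and
$\{\,,\}_\pm$, and we set $Q=[J_+,J_-]$.

\begin{thm}\label{Poisson}
Suppose that the complex structures $J_+$ and $J_-$ are compatible with
a pseudo-Riemannian metric $g$ on $M$ and that $d^+F^+=-d^-F^-$. Then
$$
\Pi(\xi,\eta)=g\big((Q-iJ_+Q)\xi^\sharp,\eta^\sharp\big)
$$
is a holomorphic Poisson structure on $(M,J_+)$. It vanishes exactly at
the points where $[J_+,J_-]=0$.
\end{thm}
{\it Proof:} Types and holomorphic functions refer to $J_+$. Note that
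$\xi\mapsto\xi^\sharp$ takes the $(1,0)$-forms onto the $(0,1)$-vectors
and the $(0,1)$-forms onto the $(1,0)$-vectors.

The real endomorphism $Q$ is skew-symmetric and anticommutes with
$J_+$. Hence $\Pi$ is skew-symmetric and has the same zeros as $Q$. It
is of type $(2,0)$ because $Q-iJ_+Q=Q(Id+iJ_+)$ annihilates the
$(1,0)$-vectors. Let $f$ and $h$ be holomorphic, so that $J_+U=-iU$ and
$J_+V=-iV$. Then
$$
\Pi(df,dh)=2g(QU,V)=-2g(J_-U,J_+V)-2g(J_-J_+U,V)=4i\{f,h\}_-.
$$
Thus we have to show that $\{\,,\}_-$ preserves the holomorphic
functions and satisfies the Jacobi identity on them.

The expression $\{f,h\}_+=-ig(U,V)$ is both skew-symmetric and
symmetric in $f$ and $h$. Therefore
\begin{equation}\label{null}
\{f,h\}_+=0\quad\mbox{and}\quad Uh=0
\qquad\mbox{for all holomorphic } f,h.
\end{equation}
Add the identities of Lemma~\ref{jac} for $J_+$ and $J_-$, with $k$ an
arbitrary smooth function. The right-hand sides cancel by assumption.
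Since $[J_+U,J_+V]=-[U,V]$ and $\{f,h\}_+=0$, we obtain
$$
J_-\grad\{f,h\}_-=[J_-U,J_-V]-[U,V].
$$
The Nijenhuis tensor of $J_-$ vanishes, so the right-hand side equals
$J_-([U,J_-V]+[J_-U,V])$. Hence
\begin{equation}\label{key}
\grad\{f,h\}_-=[U,J_-V]+[J_-U,V].
\end{equation}

Now apply (\ref{key}) to a holomorphic function $k$. The left-hand side
gives $g(\grad\{f,h\}_-,W)=W\{f,h\}_-$, and $Uk=Vk=0$ by (\ref{null}).
Thus
$$
W\{f,h\}_-=U\{h,k\}_-+V\{k,f\}_-.
$$
A cyclic permutation of $f,h,k$ gives
$$
U\{h,k\}_-=V\{k,f\}_-+W\{f,h\}_-,
$$
and adding the two equalities we get $V\{k,f\}_-=0$. When $h$ runs over
a system of holomorphic coordinates, the fields $V$ span $T^{(0,1)}M$.
Therefore $\{k,f\}_-$ is holomorphic.

Finally, by Lemma~\ref{jac}, the assumption and (\ref{null}),
$$
\cyc\{f,\{h,k\}_-\}_-=-\cyc\{f,\{h,k\}_+\}_+=0.
$$
{\it q.e.d.}

\medskip

\noindent{\bf Remark 1.} The field $\Pi$ is the one constructed in
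\cite{DGMY}. No condition has been imposed on the signature of $g$, the
rank of $Q$ or the form $dd^+F^+$. Exchanging $J_+$ and $J_-$ gives a
holomorphic Poisson structure on $(M,J_-)$ as well.

\section{Null-planes in dimension four}

In this section $(M,g,J_+,J_-)$ is as in Theorem~\ref{Poisson} and
$\dim M=4$. Then $\Pi$ is a holomorphic section of the anti-canonical
bundle of $(M,J_+)$. The list of compact surfaces in
\cite[Theorem 9(i)]{DGMY} is drawn from this fact by means of known
classification results, and we do not repeat that step. We shall use
another consequence.

\begin{cor}\label{closed}
If $Q$ is invertible, then the $2$-form $g(J_+Q^{-1}\cdot,\cdot)$ is
closed.
\end{cor}
{\it Proof:} As a map from $(1,0)$-forms to $(1,0)$-vectors, $\Pi$ is
given by $\xi\mapsto 2Q\xi^\sharp$. Its inverse is the $(2,0)$-form
$\frac14g(Q^{-1}(Id-iJ_+)\,\cdot,\cdot)$. This is a holomorphic
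$2$-form on a complex surface, so it is closed. Its imaginary part is
$\frac14g(J_+Q^{-1}\cdot,\cdot)$. {\it q.e.d.}

\medskip

Following \cite[Section 8]{DGMY}, assume that $J_+J_-+J_-J_+=2p\,Id$
for a function $p$ with $|p|>1$. Set
$$
r=\sqrt{p^2-1},\qquad \lambda=p+r=(p-r)^{-1},\qquad K=\frac{1}{2r}Q.
$$
The endomorphisms $J_+J_-=p\,Id+rK$ and $J_-J_+=p\,Id-rK$ are inverse
to each other, hence $K^2=Id$. Let ${\cal D}$ be the $(+1)$-eigenbundle
of $K$. Since $K$ is skew-symmetric and anticommutes with $J_+$, the
$(-1)$-eigenbundle is $J_+{\cal D}$, and both are null and of rank $2$.
Let $\theta$ be the Lee form, defined by $dF^+=\theta\wedge F^+$, and
consider the section
$$
Y=\theta^\sharp+K\theta^\sharp
$$
of ${\cal D}$. These are the distribution and the vector field of
\cite[Theorem 12]{DGMY}. We write $[{\cal D},{\cal D}]$ for the span of
the local sections of ${\cal D}$ and their Lie brackets. The
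distribution is an {\bf Engel structure} if $[{\cal D},{\cal D}]$ has
rank $3$ and $[{\cal D},[{\cal D},{\cal D}]]$ has rank $4$.

\begin{thm}
At every point where $Y\neq0$ we have $[{\cal D},{\cal D}]=Y^\perp$.
Moreover, ${\cal D}$ is an Engel structure on a non-empty open set, or
else all non-constant integral curves of $Y$ are null geodesics up to
parametrization.
\end{thm}
{\it Proof:} We have $F^+({\cal D},J_+{\cal D})=0$, so
$F^+=\alpha+\beta$, where the $2$-forms $\alpha$ and $\beta$ have
kernels ${\cal D}$ and $J_+{\cal D}$, respectively. From
$J_-=-J_+(p\,Id+rK)$ and $Q^{-1}=K/2r$ we get
$$
F^-=-\lambda^{-1}\alpha-\lambda\beta,\qquad
g(J_+Q^{-1}\cdot,\cdot)=\frac{\beta-\alpha}{2r}.
$$
Take a local frame $A,B$ of ${\cal D}$ with $F^+(A,B)=1$ and a section
$C$ of $J_+{\cal D}$. Then $dF^+(A,B,C)=\theta(C)$, and (\ref{opp})
evaluated on $J_-A,J_-B,J_-C$ gives
$$
dF^-(A,B,C)=dF^+(\lambda A,\lambda B,\lambda^{-1}C)=\lambda\theta(C).
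$$
Set $x=d\alpha(A,B,C)$, $y=d\beta(A,B,C)$ and $t=C(p)/r$, so that
$C(r)=pt$ and $C(\lambda)=\lambda t$. The values of $dF^\pm$ just found
and Corollary~\ref{closed} yield
$$
x+y=\theta(C),\qquad \lambda^{-2}x+y+t=-\theta(C),\qquad r(y-x)=pt.
$$
The first two equations give $t=2rx/\lambda-2\theta(C)$, and the third
becomes $(2p+r)(\theta(C)-2rx/\lambda)=0$. Since $|2p|>r$, it follows
that
$$
x=\frac{\lambda}{2r}\theta(C)=\frac{\lambda}{4r}g(Y,C).
$$
On the other hand, $x=-\alpha([A,B],C)=-g(J_+[A,B],C)$, because $A$ and
$B$ lie in the kernel of $\alpha$. As $C$ is arbitrary and
$(J_+{\cal D})^\perp=J_+{\cal D}$, we conclude that
$$
[A,B]\equiv\frac{\lambda}{4r}J_+Y\pmod{{\cal D}}.
$$
Hence $[{\cal D},{\cal D}]={\cal D}\oplus\mathbb{R}J_+Y=Y^\perp$ on the
open set where $Y\neq0$.

Suppose that $g([Y,Z],Y)\neq0$ at a point of this set for some local
section $Z$ of $Y^\perp$. Then ${\cal D}$ is an Engel structure near
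that point. Otherwise, let $\nabla$ be the Levi-Civita connection.
Since $g(Y,Y)=g(Y,Z)=0$, we have
$$
0=g([Y,Z],Y)=g(\nabla_YZ,Y)-g(\nabla_ZY,Y)=-g(Z,\nabla_YY)
$$
for all such $Z$. Thus $\nabla_YY$ is a multiple of $Y$ wherever
$Y\neq0$. {\it q.e.d.}

\end{document}
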